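# Exactly 143 Subdivisions into Tetrahedra Occur in Valid Hexahedra

Claude

*Autonomous unpublished manuscript*

## Abstract

Pellerin, Verhetsel and Remacle proved that the hexahedron has 174 combinatorial subdivisions into tetrahedra, and that 171 of them can be embedded in $\mathbb R^3$. An embedding does not guarantee that the eight vertices define a valid finite element, that is, a trilinear map with positive Jacobian. We prove that exactly 143 subdivisions can be embedded on the vertices of a valid hexahedron. Fifteen hexahedra with integer coordinates carry all of them. The other 31 subdivisions, including 28 of the 171, are excluded by sign arguments. The answer is unchanged if validity is defined by injectivity, or if the vertices must also be in convex position.

## 1 Introduction

Indirect meshing methods build hexahedra by merging the elements of a tetrahedral mesh. A merged cell is the image of $[0,1]^3$ by the trilinear map $\varphi$ that interpolates its eight vertices. It can be used for computation only if it is *valid*, meaning that $J=\det D\varphi$ is positive on the closed cube. The patterns that matter to these methods are therefore those that occur in valid hexahedra.

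Pellerin, Verhetsel and Remacle [2018], cited below as [PVR], enumerated the combinatorial patterns and decided which ones can be embedded. They did not determine which ones are compatible with validity. We answer this question (Table 1).

The first half of the answer is constructive: 143 patterns are derived by flips from 17 explicit meshes. The second half excludes all the others. Its main tools are two constraints that validity imposes on the twists of the facets. From [PVR] the proof uses only the total of 174, and it involves no solver.

**Table 1.** Numbers of triangulations up to isomorphism. The first two rows are from [PVR].

| #tets | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | Sum |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| combinatorial | 1 | 5 | 5 | 7 | 13 | 20 | 35 | 30 | 28 | 19 | 11 | 174 |
| geometrical | 1 | 5 | 5 | 7 | 13 | 20 | 35 | 30 | 28 | 19 | 8 | 171 |
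| **valid** | 1 | 5 | 5 | 7 | 13 | 20 | **33** | **24** | **20** | **12** | **3** | **143** |

## 2 Related work

*Triangulations.* The cube has six triangulations up to symmetry [De Loera et al. 2010]. The 174 triangulations of the hexahedron were extracted in [PVR] from the census of 3-spheres with nine vertices, and their realizability was decided with SAT and nonlinear solvers. That paper also reports that 158 of them have a realization in convex position, and that 105 were observed in valid hexahedra of a large random Delaunay mesh.

*Validity.* Positivity of $J$ at the corners, or even on the edges, does not imply validity [Knupp 1990]. Positivity on the facets does, as Zhang [2026] recently proved. Planar coordinate sections play a role in that proof, and we also use one in Lemma 5. Conditions on volumes of tetrahedra were studied by Ushakova [2001]. Lemma 3 restates the reduction to 20 Bézier coefficients of Johnen et al. [2017]. Two of our exclusions multiply determinant inequalities, in the manner of the final polynomials of Bokowski and Richter [1990].

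## 3 Combinatorial Triangulations

We label the reference cube so that $i$ and $i+4$ are opposite:
$$1=000,\ 2=011,\ 3=101,\ 4=110,\ 5=111,\ 6=100,\ 7=010,\ 8=001.$$
Its edges are
$$16,\ 17,\ 18,\ 25,\ 27,\ 28,\ 35,\ 36,\ 38,\ 45,\ 46,\ 47.\tag{1}$$
Its facets, with coherent cyclic orders, are
$$1728,\quad 3546,\quad 1836,\quad 4527,\quad 1647,\quad 2538.\tag{2}$$

A *triangulation* is a simplicial 3-ball on these vertices whose boundary consists of the six facets, each cut by a diagonal. As in [PVR], it may not contain a *boundary tetrahedron*, formed by the four vertices of a facet. Isomorphisms are the 48 symmetries of the cube. The first theorem of [PVR] states that there are exactly 174 triangulations up to isomorphism.

**Proposition 1.** *The triangulations $T_1,\dots,T_{174}$ of Table 2 represent each class once.*

### 3.1 Flips

The *degree* of an edge is the number of tetrahedra containing it. Let $uv$ be an interior edge of degree 3 whose link $xyz$ does not bound a triangle of $T$. We obtain $T/uv$ by replacing its three tetrahedra with $uxyz$ and $vxyz$. If one of these is a boundary tetrahedron we delete it, which switches the diagonal of that facet. The result is again a triangulation.

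Every entry of Table 2 comes from a *root* by such flips, without relabeling. The roots numbered up to 143 are given, with embeddings, in Section 4.3. The others are listed here in a shelling order, which shows that they are balls.

```
144: 2348 2468 4678 3478 2346 5678 4567 2568 2356 1378 1347 1346 1578 1258 1257
145: 1458 4568 2468 2348 3478 1478 1457 2346 2568 1378 3467 1258 1257 2356 1367
146: 1348 2348 2468 4568 4578 1478 1347 2346 2568 1578 3467 1258 1257 2356 1367
152: 1458 1248 1345 1234 1568 4578 5678 1567 4678 1357 2468 1237 2346 2357 2368
153: 1458 1248 1345 1234 1578 4568 5678 1678 4567 1357 2468 1237 2346 2357 2368
154: 1458 1245 1348 1234 1238 2345 1578 4568 5678 1678 4567 1257 3468
170: 1234 1248 2348 1345 1235 1456 1468 1256 3468 1267 2567 4567
171: 1248 2478 4578 4568 3468 1348 1346 1246 2467 1267 3568 3578 2378 2357
172: 1458 2458 2468 3468 3478 1478 1457 2456 3467 1258 2368 1378 1257 2356 1367
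173: 1458 1248 4578 2478 1345 1568 1356 1247 2578 1347 2568 1367 2356 3467 2368
174: 5678 1578 3567 1357 2678 4568 2468 2458 2467 1258 3467 1235 1347 1238 1346
```

### 3.2 Comparison of the Triangulations

The boundary diagonals that join vertices of $\{1,2,3,4\}$ form a graph. It determines the *boundary type*, which is invariant under isomorphism:

- a: no edge or six edges;
- b: one edge or five edges;
- c: a triangle;
- d: two adjacent edges, or their complement;
- e: a star with three edges;
- f: two disjoint edges, or their complement;
- g: a path with three edges.

The *signature* of $T$ has four parts: its boundary type, the degrees of its edges among $15,26,37,48$, the degrees of its other interior edges, and the number of boundary edges of degree 4. We print the last part only to break ties.

The 174 signatures in Table 2 are distinct. Together with the count of [PVR], this proves Proposition 1.

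**Table 2.** An entry `n m/uv` means $T_n=T_m/uv$. The signature follows.

```
VALID
  1 root  c 6433|443333    2 root  d 4443|544333    3 root  f 4433|444433

  4 1/78  c 5443|44333     5 1/68  c 5333|54433     6 root  d 633|544333
  7 root  d 433|544433     8 2/67  d 5433|44433     9 2/24  d 4333|55533
 10 root  d 3333|55443    11 root  d 3333|54444    12 root  e 333|554443
 13 root  e 433|554433    14 root  e 444|443333    15 3/48  f 444|544333

 16 4/68  c 4433|5443     17 4/24  c 4433|4444     18 6/58  d 533|54333
 19 6/26  d 64|543333     20 7/58  d 443|54433     21 7/26  d 53|543333
 22 8/37  d 643|43333     23 8/68  d 4333|5444|1   24 10/67 d 4333|5444|4
 25 10/37 d 433|54433     26 9/48  d 433|44443     27 12/37 e 43|544433
 28 12/78 e 433|54443     29 12/48 e 33|554433     30 root  f 433|44433
 31 root  f 3333|4444     32 15/68 f 443|54333     33 root  g 4333|5443
 34 3/34  g 4333|4443     35 2/15  g 444|43333

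 36 16/58 c 3333|555      37 18/78 d 443|4433      38 18/37 d 54|44333
 39 22/78 d 544|3333      40 5/26  d 533|4333      41 22/68 d 533|4443
 42 25/67 d 533|5433      43 19/67 d 63|44333      44 9/26  e 433|5433
 45 10/26 e 333|5443      46 27/78 e 53|54333      47 27/23 e 43|54433
 48 27/48 e 4|444433      49 30/58 f 443|5333      50 root  g 633|4433
 51 root  g 543|4333|2    52 33/37 g 533|5433      53 33/48 g 443|4433
 54 33/26 g 443|5433|4    55 34/37 g 533|4433      56 35/67 g 543|4333|6
 57 35/24 g 433|5433      58 7/34  g 333|4443      59 10/15 g 333|5433

 60 32/58 b 433|443       61 36/48 c 333|444       62 37/68 d 333|544
 63 37/37 d 54|4333       64 39/58 d 443|433       65 39/68 d 443|443|2
 66 39/24 d 443|443|3     67 44/48 e 43|4433       68 44/67 e 433|443
 69 46/48 e 5|44333       70 46/23 e 44|4433       71 34/12 f 3333|44|4
 72 33/56 f 3333|44|0     73 49/68 f 533|443|3     74 root  f 533|443|4
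 75 49/57 f 443|433       76 30/34 g 333|443       77 30/26 g 43|4333
 78 32/26 g 44|3333       79 50/58 g 543|433       80 51/26 g 55|3333
 81 52/48 g 54|4333       82 52/13 g 433|543|1     83 52/26 g 54|5333
 84 53/24 g 433|533|2     85 54/24 g 433|543|2     86 55/57 g 433|533|3
 87 56/37 g 64|3333       88 58/58 g 433|543|3     89 58/26 g 43|5333
 90 58/48 g 43|4433       91 59/58 g 433|444|5     92 59/67 g 433|444|3

 93 60/15 b 53|433        94 46/67 d 43|433        95 62/48 d 33|443
 96 62/37 d 43|543        97 64/68 d 333|54        98 68/37 e 53|333
 99 69/34 e 6|3333       100 72/48 f 433|43       101 73/57 f 443|43
102 73/48 f 63|433       103 75/37 f 54|433       104 79/56 g 433|53
105 79/14 g 444|33       106 40/24 g 433|33       107 81/13 g 44|433
108 81/24 g 53|433       109 82/26 g 44|443       110 83/24 g 53|443
111 86/58 g 433|44       112 90/58 g 44|533

113 93/57  b 44|33       114 96/48  d 4|433       115 95/34  d 43|43
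116 97/48  d 33|43       117 68/68  d 333|4       118 78/12  d 43|33
119 98/78  e 44|33       120 100/37 f 44|33       121 77/34  f 33|33
122 101/67 f 333|5       123 101/48 f 54|33       124 104/14 g 433|4
125 107/14 g 53|43

126 113/67 b 33|4        127 116/34 d 43|3|1      128 98/68  d 43|3|2
129 114/34 d 5|33        130 123/67 f 43|4        131 124/15 g 53|3
132 125/15 g 6|33

133 126/37 b 3|3         134 122/26 b 33|-        135 117/15 c 33|-
136 127/24 d 43|-        137 131/13 g 44|-

138 126/26 a 3|-         139 133/34 b 4|-         140 135/37 c 4|-
141 136/26 d 5|-         142 root   e 6|-         143 138/37 a -|-

NOT VALID
144 root   d 4433|554433  145 root   c 6444|443333  146 root   c 6433|553333
147 144/67 d 5433|55433   148 144/37 d 543|444433   149 146/78 c 5443|54433
150 147/37 d 643|54333    151 150/78 d 544|4433

152 root   g 5533|444433  153 root   g 4433|444433  154 root   g 44|443333
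155 152/78 g 5433|44443   156 152/37 g 653|444333   157 153/37 g 543|444333
158 155/37 g 643|44433    159 156/13 g 553|54333    160 156/56 g 553|44433
161 156/26 g 66|443333    162 157/13 g 443|54333    163 157/26 g 55|443333
164 154/56 g 54|44333     165 158/13 g 543|5433|2   166 160/13 g 543|5433|3
167 160/26 g 65|44333     168 167/13 g 64|4433      169 167/24 g 55|4433

170 root   g 443|5433|3   171 root   c 633|444433   172 root   c 6444|333333
173 root   g 4433|554433  174 root   f 4433|554433
```

## 4 Valid Triangulations

A *realization* of $T$ is a choice of points $p_1,\dots,p_8\in\mathbb R^3$ on which the tetrahedra of $T$ are nondegenerate and intersect in common faces. Their union need not be convex. We call $T$ *valid* if it has a realization whose points define a valid hexahedron.

**Theorem 2.** *Exactly 143 of the 174 triangulations are valid, namely $T_1,\dots,T_{143}$. Each has a valid realization with points in convex position. The list is the same if the condition $J>0$ is replaced by the injectivity of $\varphi$.*

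We first derive constraints on valid hexahedra (Section 4.2). We then realize $T_1,\dots,T_{143}$ (Section 4.3), exclude the others (Sections 4.4 and 4.5), and treat injectivity (Section 4.6).

### 4.1 Definitions

Write $[abcd]=\det(p_b-p_a,\,p_c-p_a,\,p_d-p_a)$. The values of $J$ at the vertices are the *corners*
$$C_1=[1678],\quad C_2=[2758],\quad C_3=[3568],\quad C_4=[4657],$$
$$C_5=[2534],\quad C_6=[1364],\quad C_7=[1724],\quad C_8=[1283].$$
The *twist* of a facet $abcd$, written as in (2), is $\varepsilon(abcd)=\operatorname{sign}[abcd]$.

Let $vv'$ be an edge in (1). Its two facets have cyclic orders $f=(v,v',u_1,u_0)$ and $g=(v,w_0,w_1,v')$. Put $\langle xy\rangle=[vv'xy]$, so that $C_v=\langle u_0w_0\rangle$ and $C_{v'}=\langle u_1w_1\rangle$. The *staircases* of the edge are
$$S=\langle u_0w_1\rangle,\qquad S'=\langle u_1w_0\rangle.$$
Both are positive on the reference cube. We call the edge *folded* if at least one is negative. With $E_{vv'}=S+S'$, the Jacobian along the edge is
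$$C_v(1-t)^2+E_{vv'}\,t(1-t)+C_{v'}\,t^2.\tag{3}$$

### 4.2 Constraints

**Lemma 3.** *Suppose that all $C_v>0$ and all $E_e\ge0$. Suppose also that $\sum E_e\ge\sum C_v$ on each facet, and that $\sum E_e\ge2\sum C_v$ on the whole cube. Then the hexahedron is valid.*

*Proof.* Expand $J$ in products of $(1-t)^2$, $t(1-t)$, $t^2$ for $t=x,y,z$. The coefficient of $x^2y^2$ in $J$ is a determinant with two equal columns, so it vanishes, as do those of $x^2z^2$ and $y^2z^2$. Hence the alternating sum of each $3\times3$ layer of the 27 coefficients is zero. By (3), the coefficient at the center of a facet is therefore $\sum E_e-\sum C_v$ over that facet. The one at the center of the cube is $\sum E_e-2\sum C_v$. All terms are nonnegative, and at each point some corner term is positive. ∎

**Lemma 4.** *In a valid hexahedron, the two facets at a folded edge have opposite twists. In particular, the three edges at a vertex are not all folded.*

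*Proof.* We have $\varepsilon(f)=-\operatorname{sign}\langle u_0u_1\rangle$ and $\varepsilon(g)=\operatorname{sign}\langle w_0w_1\rangle$. The Plücker relation gives
$$\langle u_0u_1\rangle\langle w_0w_1\rangle=C_vC_{v'}-SS'.$$
This is positive if exactly one staircase is negative. If both are, the positivity of (3) gives $4SS'\le(S+S')^2<4C_vC_{v'}$. ∎

**Lemma 5.** *If two opposite facets of a valid hexahedron have opposite nonzero twists, then a plane strictly separates their vertex sets.*

*Proof.* By symmetry, take the facets $1647$ and $2538$, at $z=0$ and $z=1$. The determinant of the four corners of the section at height $z$ varies from $[1647]$ to $[8352]=[2538]$. Some intermediate section therefore lies in a plane $\Pi$. On it, $\varphi_x$ and $\varphi_y$ are parallel to $\Pi$. Since $J\ne0$, the vector $\varphi_z$ points to the same side of $\Pi$ throughout the section. The four segments $18,63,45,72$ thus cross $\Pi$ in the same direction. ∎

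### 4.3 Valid Realizations

Suppose that $T$ is realized on points in convex position, and let $uv$ be an interior edge with link $xyz$. The line $uv$ meets the interior of the triangle $xyz$. It does so between $u$ and $v$, since neither lies in the hull of the other four points. The three tetrahedra thus fill a convex bipyramid, and **the same points realize $T/uv$**. It suffices to realize the 17 roots.

Each block below gives $p_1,\dots,p_8$, then $C_1,\dots,C_8$, then the $E_e$ in the order (1). Each tetrahedron $abcd$ is followed by $|[abcd]|$, and $V$ is six times the volume of the convex hull. All entries are exact integer determinants or sums of them. In each block:

1. The numbers $C$ and $E$ satisfy Lemma 3.
2. Twelve triangles lie in one listed tetrahedron, and every other triangle lies in none or two.
3. Each of these twelve triangles $abc$, ordered as in (2), has $[abcx]>0$ for the five other vertices $x$. They are therefore the facets of the hull, and the points are in convex position.
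4. The listed volumes are nonzero and add up to $V$.

By items 2 and 3, a generic point of the hull is covered an odd number of times. By item 4 it is covered exactly once. With item 2, this shows that the list triangulates the hull [De Loera et al. 2010, §4.5]. In two blocks, the boundary tetrahedra in parentheses are deleted afterwards.

```
T1   (6,0,1) (0,6,1) (-6,-6,1) (0,0,4) (1,10,3) (-6,-5,3) (9,3,3) (0,0,0)
 C   117 57 89 169 108 36 180 108                                V = 1119
 E   132 348 264 252 228 240 228 252 288 474 294 390
     1257:12 1258:42 1347:18 1348:144 1367:12 1478:72 1578:39 2356:12
     2368:66 2456:123 2458:24 2468:144 3467:39 3468:24 4578:348

T2   (12,0,0) (0,12,0) (0,0,0) (5,0,3) (0,12,2) (1,-1,2) (10,3,2) (4,4,-1)
 C   171 88 124 121 120 36 204 144                               V = 1180
 E   203 437 372 224 247 312 268 301 348 376 249 269
     1257:24 1258:96 1346:36 1347:108 1378:132 1578:52 2356:24 2368:108
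     2456:106 2458:16 2468:169 3467:1 3678:27 4578:269 4678:12

T10  the points of T2, with p4 = (7,0,3)
 C   171 88 124 121 168 36 156 144                               V = 1196
 E   217 415 372 256 197 312 308 287 348 392 285 217
     1257:24 1258:96 1346:36 1347:108 1378:132 1578:52 2356:24
     2368:108 2568:88 3468:25 3478:7 4567:121 4678:12 5678:363

T11  the points of T2, with p4 = (8,0,3)
 C   171 88 124 121 192 36 132 144                               V = 1204
 E   224 404 372 272 172 312 328 280 348 400 303 191
     1257:24 1258:96 1346:36 1348:144 1478:92 1578:52 2356:24
     2368:108 2568:88 3467:25 3478:4 3678:27 4567:121 5678:363

T3   (0,0,0) (20,0,0) (0,20,0) (0,0,20) (10,10,5) (-1,7,17) (5,-5,10) (17,-3,-1)
 C   2380 650 2380 650 2000 400 2000 400                         V = 14200
 E   4220 4500 2620 3100 2600 1500 4500 2620 4220 2600 1500 3100
     1235:2000 1238:400 1258:100 1346:400 1347:2000 1357:1500 1578:2450
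     2456:100 2468:800 2478:100 2568:740 3467:100 3567:2450 4678:740 5678:320

T6   (0,3,5) (4,1,0) (-5,0,0) (0,4,0) (0,3,-4) (-3,2,-1) (3,2,-1) (0,0,6)
 C   114 20 49 42 124 5 1 157                                    V = 463
 E   120 84 276 106 8 163 152 28 226 147 3 9
     1247:1 1248:56 1346:5 1348:70 2357:18 2367:6 2368:91
     2478:10 2678:30 3468:8 3567:30 4568:66 4578:66 5678:6

T7   (0,4,6) (6,0,0) (-6,0,0) (0,6,0) (0,3,-6) (-3,4,-1) (5,2,-2) (0,0,2)
 C   212 54 156 99 432 24 12 96                                  V = 1122
 E   380 276 376 324 54 312 504 144 360 450 24 84
     1247:12 1248:192 1346:24 1348:192 2357:72 2378:48 2467:66
     2468:96 2678:8 3468:24 3568:156 3578:6 4567:99 5678:127

T12  (0,0,-10) (1,0,0) (0,1,0) (-1,-1,-1) (0,0,10) (-1,0,3) (0,-1,2) (1,1,0)
 C   35 8 7 4 31 6 7 10                                          V = 120
 E   41 42 45 39 15 18 38 13 17 35 10 11
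     1247:7 1248:19 1346:6 1348:19 2347:8 2348:1 2367:2
     2368:3 2578:8 2678:1 3467:10 3568:7 4567:4 5678:25
T142 on the same points: 1257:20 1258:20 1356:20 1358:20 1456:20 1457:20

T13  the points of T12, with last coordinates -1, 1, 3 for p4, p6, p7
 C   34 7 9 5 31 8 6 10                                          V = 120
 E   42 40 44 38 13 17 40 17 19 36 13 11
     1247:6 1248:19 1346:8 1348:19 2346:5 2348:1 2368:1
     2467:9 2578:7 2678:5 3567:17 3578:17 3678:1 4567:5

T14  the points of T12, with last coordinates -3, 1, -1 for p4, p6, p7
 C   30 11 9 7 33 6 8 10                                         V = 120
 E   36 38 40 44 19 21 42 15 19 40 13 15
     1247:8 1248:17 1346:6 1348:17 2367:4 2368:1 2378:1
     2478:1 2567:19 2568:19 3467:7 3478:4 3568:9 4567:7

T74  the points of T12, with last coordinates -8, -3, -7 for p4, p6, p7
 C   20 17 13 12 38 5 9 10                                       V = 120
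 E   25 29 30 55 26 27 51 18 23 50 17 21
     1346:5 1348:12 1478:12 2356:23 2368:3 2456:23 2467:1
     2678:11 3467:3 3478:2 3678:1 (1278:3 2358:10 2457:11)

T30  (-3,6,2) (0,0,-4) (-8,4,-5) (2,6,4) (-2,4,-30) (0,8,0) (-1,3,0) (-3,4,0)
 C   22 154 620 336 1628 82 24 30                                V = 2604
 E   189 38 34 1402 106 185 2054 198 510 1082 272 538
     1478:2 2357:614 2378:5 2456:368 2467:80 2567:264 3578:155 4678:44
     5678:330 1346:82 1348:30 3468:10 3568:620
T31  on the same points, replace the last four tetrahedra by
     1356:208 1358:310 1468:52 1568:172

T33  (0,0,-4) (6,0,0) (6,2,8) (-2,4,8) (-4,-6,8) (0,6,0) (-6,-6,0) (5,1,-1)
 C   324 132 808 288 672 464 672 52                              V = 3168
 E   980 916 268 104 480 244 1620 1092 288 96 832 1328
     1234:32 1237:384 1248:88 1345:1008 1357:32 1456:32 1468:308
     1567:384 2346:288 2357:288 2368:12 2468:24 4567:288

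T50  (0,0,3) (2,-8,0) (-2,1,-3) (-1,4,-4) (0,0,-3) (-2,-1,3) (2,8,0) (-1,-4,4)
 C   7 272 26 137 7 26 272 137                                   V = 686
 E   112 104 48 104 576 496 112 8 70 48 70 496
     1257:192 1258:96 1345:42 1347:9 1356:24 1367:72
     1457:96 1568:42 2356:72 2368:16 2568:9 3467:16

T51  (0,0,-10) (3,0,-2) (0,1,0) (-1,-1,-1) (0,0,10) (-3,0,-2) (0,-1,0) (1,1,-1)
 C   65 51 15 9 75 49 5 11                                       V = 280
 E   114 66 68 126 52 62 94 68 26 92 58 14
     1246:48 1247:5 1268:48 2357:60 2378:2 2468:12 2478:8
     3467:2 3468:8 3478:4 3567:60 4567:9 (1368:5 2358:9)
```

*Result.* The triangulations $T_1,\dots,T_{143}$ have valid realizations in convex position.

### 4.4 Obstructions

Suppose that one of $T_{144},\dots,T_{174}$ has a valid realization. This is an open condition, so we may assume that no four points are coplanar.

Consider the boundary triangles $abc$, ordered as in (2), and their tetrahedra $abcx$. The determinants $[abcx]$ all have the same sign. We call the realization *direct* if this sign is positive, and *reversed* otherwise. In this section it is direct.

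We say that the link of $uv$ *reads* $x_1,\dots,x_k$ if these vertices are consecutive in the link and $[uvx_ix_{i+1}]>0$ for all $i$. We use two facts.

**(A)** If $i<j$ and $[uvx_ix_j]>0$, the angle around $uv$ from $x_i$ to $x_j$ is less than $\pi$. Hence $[uvx_rx_s]>0$ whenever $i\le r<s\le j$.

**(B)** If $v$ has only three neighbors on the boundary, all its neighbors in $T$ lie in the cone at $v$ spanned by those three. Indeed, $C_v>0$ makes the three dihedral angles less than $\pi$.

#### The triangulations $T_{144},\dots,T_{151}$

In all eight, the boundary neighbors of 8 are $1,2,3$, and $48,58,68$ are edges. Moreover:

- the link of $28$ reads $1,5,6,4,3$;
- the link of $36$ reads $1,\dots,4,2,5$;
- the link of $56$ reads $3,2,8,\dots,4$;
- either the link of $81$ reads $2,5,\dots,3$ and contains 4, or it reads $2,5,7,3$ and the link of $14$ reads $7,3,6$.

We show that the three cube edges at 6 are folded, contradicting Lemma 4. Project from $p_8$. By (B), the neighbors of 8 fall in the triangle $123$. In particular $\varepsilon(1836)=+$.

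First, $[3546]<0$. If the staircase $[3615]$ is positive, this follows from (A) at $36$. If it is negative, it follows from Lemma 4. Thus $[5634]>0$, and (A) gives $[5628]>0$ and $[5684]>0$. In the projection, the line $56$ therefore separates 2 from 4. By (A) at $28$, the line $26$ separates 4 from 5. So 6 projects inside the triangle $245$.

*Edge 36.* Order the projected points around 3, with $x$ before $y$ if $[83xy]>0$. Then 2 is last, and 6 precedes 5 because $[8365]=C_3$. As 6 is inside $245$, the point 4 precedes 6. The staircase $[8364]$ is negative.

*Edge 16.* Now order the points around 1 by $[81xy]>0$, so that 2 is first and 3 is last. Suppose that 4 precedes 6. Then 6 precedes 5, so 4 precedes 5. The link of $81$ must then read $2,5,7,3$, and 4 precedes 7. The staircase $[8174]$ is negative, so $17$ is folded. On the other hand, $7,3,6$ lie on one side of the plane $148$, which gives $[1647]=[1476]>0$. By (B) we also have $[1728]>0$. This contradicts Lemma 4. Hence 6 precedes 4, and the staircase $[1864]$ is negative.

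*Edge 46.* Consider the Plücker relation
$$[6415][6438]=[6418][6435]-[6413][6485].$$
Here $[6438]=-[8364]$, $[6435]=-[3546]$, $[6413]=C_6$ and $[6485]=[5684]$ are positive, while $[6418]=[1864]$ is negative. So the staircase $[6415]$ is negative.

#### The triangulations $T_{152},\dots,T_{169}$

All eighteen have boundary diagonals $12,23,34,57,67,68$ and contain $1458$. In each, the link of the interior edge $14$ has its vertices in $\{2,3,5,8\}$.

*Step 1: the facets $2538$ and $1647$ have opposite twists.* This step uses only the boundary and the edges $14$ and $58$. These data are preserved by the rotations $(14)(23)(58)(67)$ and $\beta=(18)(26)(37)(45)$, which together act transitively on $\{1,4,5,8\}$. The rotation $\beta$ reverses the signs of twists.

The boundary neighbors of 8 are $1,2,3,6$, in cyclic order. Write
$$p_6-p_8=\sum_{i=1}^3\lambda_i(p_i-p_8).$$
Then $\lambda_1,\lambda_2,\lambda_3$ have the signs of $[2386],[1836],[1286]$. If $\lambda_2>0$ and $\lambda_1\lambda_3<0$, two boundary triangles at 8 cross. Three cases remain:

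1. $\lambda_2<0$;
2. all $\lambda_i>0$;
3. $\lambda_2>0$ and $\lambda_1,\lambda_3<0$.

There are corresponding cases at $1$, $4$ and $5$.

Suppose that case 3 occurs, say at 8. Then $18$ and $38$ are folded, so $\varepsilon(1728)=\varepsilon(2538)=-$. At vertex 1, case 1 would require $\varepsilon(1728)=+$, and case 2 would require $[1286]>0$. Hence case 3 holds at 1. Applying $\beta$ gives $\varepsilon(1647)=+$, as claimed.

Suppose that case 3 never occurs. On the sphere of directions at 8, the link is a disc bounded by the quadrilateral $1236$. Its angle at 2 is less than $\pi$, because $C_8>0$. In case 1 it is the union of the spherical triangles $123$ and $136$. In case 2 it is contained in $123$.

This disc contains 5. If 5 lies in $123$, then $[2538]>0$. Otherwise we are in case 1 and the staircase $[1835]$ is negative, so Lemma 4 at $38$ gives $\varepsilon(2538)=-\varepsilon(1836)=+$. By symmetry $\varepsilon(1647)=-$.

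*Step 2: a planar section.* By Lemma 5, a plane $\Pi$ separates $\{1,4,6,7\}$ from $\{2,3,5,8\}$. It meets the boundary of $T$ in a simple octagon, and so it meets $T$ in a closed disc.

Let $L$ be the link of $14$. It winds once around the line $14$, so this line meets the hull of $L$. As $L$ lies beyond $\Pi$, the line crosses $\Pi$ at a point $o$ outside the segment $14$. The cones over $L$ from 1 and from 4 cut $\Pi$ in simple closed curves $\Gamma_1$ and $\Gamma_4$, both contained in the disc.

Suppose that 1 is nearer to $o$ than 4. Every ray of $\Pi$ from $o$ meets each curve once, and meets $\Gamma_1$ first. Thus $\Gamma_1$ lies in the interior of the disc. But $8\in L$, so $\Gamma_1$ contains a point of the boundary edge $18$, a contradiction. If 4 is nearer, use $\Gamma_4$ and the edge $45$.

#### The five remaining triangulations

We write $P_i$ for a positive multiple of $(1,p_i)\in\mathbb R^4$. A star denotes a coordinate that is not needed.

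*$T_{170}$.* The link of $12$ reads $8,4,3,5,6,7$, and $[1247]=C_7$. By (A), $[4126]=[1246]>0$. The link of $41$ reads $2,3,5,6,8$, so (A) gives $[4136]>0$. But $[4136]=-C_6$.

*$T_{171}$.* The link of $48$ is the cycle $1,2,7,5,6,3$. By (B) at 8, the arc $2,7,5,6,3$ has angle less than $\pi$. By (B) at 4, so does the arc $6,3,1,2,7$. These two arcs cover the cycle, which is impossible.

*$T_{172}$.* Both 4 and 8 are adjacent to all other vertices. By (B) at these two vertices, the points are in convex position and the segment $48$ pierces the triangle $123$. As in Section 4.3, the edges $58,68,78$ pierce $124,234,134$. After scaling, $P_1+P_2+P_3=P_4+P_8$ and
$$\begin{aligned}
P_5&=a_5P_1+b_5P_2+c_5P_4-P_8,\\
P_6&=a_6P_2+b_6P_3+c_6P_4-P_8,\\
P_7&=a_7P_3+b_7P_1+c_7P_4-P_8,
\end{aligned}$$
with all $a_i,b_i,c_i>0$. Modulo $P_1,P_2$, in the basis $(P_4,P_8)$, we have $P_5=(c_5,-1)$ and $P_7=(a_7+c_7,a_7-1)$. The link of $12$ reads $8,5,7$, so $\det(P_5,P_7)$ has the sign of $\det(P_8,P_5)=-c_5$. This gives $c_5>c_7+a_7(1+c_5)>c_7$. The symmetry $(123)(567)$ gives $c_6>c_5$ and $c_7>c_6$, a contradiction.

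*$T_{173}$.* In the basis $(P_1,P_4,P_5,P_8)$, the four tetrahedra adjacent to $1458$ allow us to write
$$P_7=(-1,*,-m,q),\quad P_2=(-n,r,-1,*),\quad P_3=(x,-u,*,-1),\quad P_6=(*,-1,y,-w).$$
The link of $47$ reads $6,3,1,2,8,5$, and $[4765]=C_4$, so (A) applies to all its pairs. Modulo $P_4,P_7$, use the coordinates $(x_5-mx_1,\ x_8+qx_1)$. The pairs $(1,8)$, $(1,5)$, $(3,5)$, $(6,1)$ give
$$m>0,\quad q>0,\quad qx>1,\quad qy<mw.$$
The symmetry $(15)(27)(36)(48)$ gives $n,r>0$, $ry>1$ and $rx<nu$. Thus $x,y,u,w>0$.

The links of $48$ and $15$ are the cycles $1,5,7,2$ and $4,8,6,3$. They give $mn<1$ and $uw<1$. Hence
$$1<(qx)(ry)=(qy)(rx)<mn\,uw<1.$$

*$T_{174}$.* In the basis $(P_5,P_6,P_7,P_8)$, write in the same way
$$P_1=(a,-1,*,-t),\quad P_2=(-1,b,-u,*),\quad P_3=(*,-t',a',-1),\quad P_4=(-u',*,-1,b').$$
The link of $25$ reads $3,1,8,4$, and $[2534]=C_5$. By (A), $[2538]$ and $[2518]$ are positive. The staircase $[2581]$ is therefore negative, and Lemma 4 at $28$ gives $[7812]=-[1728]>0$. The link of $78$ reads $1,5,6,2$, so (A) yields $a,b>0$ and $ab>1$.

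The link of $82$ reads $3,1,5,4,6,7$, and $[8257]=C_2$. The plane $268$ thus separates 5 from 7, which means that $u>0$.

The link of $58$ is the cycle $6,7,1,2,4$, so $\det(P_1,P_2)>0$ in the coordinates $(x_6,x_7)$. Since 1 and 3 lie on the same side of the plane $258$, also $\det(P_3,P_2)>0$. That is, $t'u>a'b$.

The symmetry $(13)(24)(57)(68)$ gives $a',b',u'>0$, $a'b'>1$ and $tu'>ab'$. Thus $t,t'>0$. The links of $57$ and $68$ are the cycles $6,8,1,3$ and $5,7,2,4$. They give $tt'<1$ and $uu'<1$. Hence
$$1<ab\,a'b'<tt'\,uu'<1.$$

### 4.5 Reversed Realizations

A triangulation containing a corner tetrahedron with a triangle on the boundary has no valid reversed realization, since that corner would be negative. This leaves the numbers $145,146,149,152,156,161,172$. In a reversed realization, a staircase tetrahedron of $T$ with a triangle on the boundary is negative.

*$T_{152},T_{156},T_{161}$.* Step 2 and the treatment of case 3 above do not use the orientation. Suppose that case 3 never occurs. The link of 8 now has an angle greater than $\pi$ at 2, so it is the complement of the disc described in Step 1. It lies in no open hemisphere, and 8 is not a vertex of the hull. Neither are $1,4,5$. The hull is then $2367$, so the dihedral angles at $23$ and $67$ are less than $\pi$. This gives $\varepsilon(2538)=-$ and $\varepsilon(1647)=+$, and Step 2 applies.

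*$T_{145},T_{149},T_{172}$.* The tetrahedra $1257,1258,2356,3467,1457$ fold the edges $27,28,35,46,47$. The twist would alternate around the odd cycle of facets $4527,1728,2538,3546,1647$, which is impossible.

*$T_{146}$.* The tetrahedra $1257,1258,2356,3467,1367$ fold $27,28,35,46,16$. Lemma 4 gives $\varepsilon(1728)=\varepsilon(1836)$ and $\varepsilon(1647)=\varepsilon(4527)$, so $18$ and $47$ are not folded. Thus $[8173]$, $[4715]$ and $[2587]=C_2$ are positive.

As the realization is reversed, the arcs $7,4,3$ around $18$, $1,8,5$ around $47$, and $8,1,7$ around $25$ all exceed $\pi$. The edges $14,78,15$ have degree 3, so these reflex angles place 1 inside $3478$, 7 inside $1458$, and 5 inside $1278$. The vertices 4 and 8 are also interior to the hull, since their links are the complements of the spherical triangles in (B). Only three hull vertices remain, a contradiction.

*Result.* None of $T_{144},\dots,T_{174}$ is valid.

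### 4.6 Injective Hexahedra

**Lemma 6.** *If $J>0$ on the closed cube, then $\varphi$ is injective. If $\varphi$ is injective, then $J\ne0$ in the open cube.*

*Proof.* We use the identity
$$\varphi(m+d)-\varphi(m-d)=2D\varphi(m)d+2d_1d_2d_3\,\varphi_{xyz}.\tag{4}$$

Let $J>0$, and suppose that $\varphi(m+d)=\varphi(m-d)$ with $d\ne0$. By (4), no coordinate of $d$ vanishes. The box with diagonal $m\pm d$ defines a valid hexahedron with two equal opposite vertices, say $p_1=p_5$. Then $[1836]=-C_3$ and $[4527]=C_7$. Lemma 5 separates $p_1$ from $p_5$, which is absurd.

Now let $\varphi$ be injective. Its local degree is constant, so $J$ does not change sign. Suppose that $J(m)=0$ at an interior point. By (4), a nonzero vector in the kernel of $D\varphi(m)$ has no zero coordinate. The kernel is therefore a line. After translating and rescaling the axes, $m=0$ and the kernel is spanned by $(1,1,1)$.

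Up to a constant, the component of $\varphi$ normal to the image of $D\varphi(0)$ is $\psi=bxy+cxz+fyz+hxyz$. The linear part of $J$ is a nonzero multiple of $(b+c)x+(b+f)y+(c+f)z$. It must vanish, so $b=c=f=0$. The quadratic part is then a nonzero multiple of $h(xy+xz+yz)$, which changes sign unless $h=0$. So $\psi=0$ and the image of $\varphi$ is planar, a contradiction. ∎

If $T$ is realized on an injective hexahedron, restrict $\varphi$ to $[\delta,1-\delta]^3$ for small $\delta>0$. The new vertices still realize $T$, and $J$ has a constant nonzero sign. A reflection of space makes it positive if necessary. This completes the proof of Theorem 2. ∎

## 5 Discussion

A method that merges tetrahedra into valid hexahedra by pattern matching, without boundary tetrahedra or interior vertices, needs exactly the 143 patterns of Theorem 2 to be exhaustive.

The theorem corrects two statements of [PVR]. That paper places the first triangulations that may fail to be valid at 12 tetrahedra, whereas $T_{168}$ and $T_{169}$ have 11. It also presents four triangulations with 15 tetrahedra as having a strictly positive Jacobian, whereas only $T_1,T_2,T_3$ can. The counts 174 and 171 are not affected.

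### 5.1 Observed Patterns

The largest random experiment in [PVR] found all 51 patterns with at most 10 tetrahedra. It found $31,16,6,1,0$ patterns with $11,\dots,15$ tetrahedra, which is consistent with our exact values $33,24,20,12,3$. Of the 66 realizable patterns missing from that experiment, 28 can never occur, and the other 38 do occur in suitable valid hexahedra.

### 5.2 Future Work

We do not determine which of the 143 patterns occur in a valid hexahedron of a Delaunay mesh. It would also be useful to know how the list shrinks when a positive lower bound is imposed on the scaled Jacobian.
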